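\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\der}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Broken ray tomography in the disk: a short proof]{A short proof of uniqueness for broken ray tomography in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A broken ray in the unit disk is a billiard trajectory with both ends in a prescribed subset $E$ of the boundary. Ilmavirta showed that when $E$ is open, a function that is uniformly quasianalytic in the angular variable is determined by its integrals over broken rays. We give a short proof, in which subtracting two overlapping trajectories reduces the problem to the ordinary X-ray transform. No Abel transforms are used, and the Dini--Lipschitz hypothesis of the original theorem is not needed. We also shorten the proof of the companion result in which $E$ is a single point.
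\end{abstract}

\maketitle

\section{Introduction}

A beam that crosses an absorbing medium along a path $\gamma$ is weakened by the factor $\exp(-\int_\gamma f\,\der s)$, where $f$ is the attenuation coefficient. Suppose that the medium fills the unit disk $D$, that sources and detectors can be placed only on a nonempty set $E\subset\partial D$, and that the remaining boundary is a mirror. The measurements are then the integrals of $f$ over billiard trajectories from $E$ to $E$. These trajectories are the \emph{broken rays}, and $E$ is the \emph{set of tomography}. How much of $f$ do the measurements determine?

For $E=\partial D$ this is classical X-ray tomography, and all of $f$ is determined~\cite{natterer}. Smaller sets $E$ arise in the work of Kenig and Salo~\cite{KS} on the Calder\'on problem with partial data. Flat mirrors have been treated by unfolding the trajectories~\cite{hubenthal,I:refl}, and reflecting obstacles by energy identities~\cite{eskin,IS}. Jathar and Railo~\cite{JR} survey the subject.

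The disk was studied by Ilmavirta~\cite{I:disk}. We reprove his four main results, keeping their numbering.

\begin{theorem}
\label{thm:one}
Let $E$ consist of one point and let $f:\bar D\to\R$ be continuous. The mean of $f$ on each circle $\abs{x}=r$ is determined by the integrals of $f$ over broken rays.
\end{theorem}

\begin{corollary}
\label{cor:one}
In the unit ball $B^d\subset\R^d$, $d\geq2$, the same is true for those circles about the origin whose plane contains $E$.
\end{corollary}

The principal result concerns open sets of tomography. Its regularity hypothesis is recalled in definition~\ref{def:qa}. It is satisfied, for instance, by every continuous function whose angular Fourier series has finitely many terms.

\begin{theorem}
\label{thm:open}
Let $E\subset\partial D$ be nonempty and open, and let $f:\bar D\to\R$ be uniformly quasianalytic in the angular variable. If $f$ integrates to zero over every broken ray, then $f=0$.
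\end{theorem}

\begin{corollary}
\label{cor:open}
The same is true in $B^d$ for every $d\geq2$.
\end{corollary}

In~\cite{I:disk} all angular derivatives of $f$ are also required to satisfy the Dini--Lipschitz condition, so theorem~\ref{thm:open} is somewhat stronger than the original.

The original proof expands $f$ in a uniformly convergent Fourier series and computes the integral of each term over a broken ray. The answer is a trigonometric sum times a generalized Abel transform with a Chebyshev kernel. Quasianalyticity separates the terms, injectivity of the Abel transforms removes the cosine coefficients, and a symmetry argument removes the sine coefficients. The later treatments known to us, Ilmavirta's thesis~\cite{I:thesis} and the extension to spherically symmetric manifolds by de~Hoop and Ilmavirta~\cite{HI}, also rest on Fourier series and Abel transforms.

We keep one idea from~\cite{I:disk}, stated most directly in a footnote to the proof of theorem~3 there. The integral over a rotated trajectory is quasianalytic in the angle of rotation, so it vanishes for all angles if it vanishes for small ones. As in~\cite{I:disk}, we apply this to trajectories that advance by an irrational multiple of $\pi$. Everything else is replaced by one subtraction. Rotate the trajectory so that each segment moves onto the next. In the difference of the two integrals only two chords survive, and the resulting periodicity forces the integral over each single chord to vanish. This cancellation is the usual telescoping of Birkhoff sums in ergodic theory. The proof relies on the Denjoy--Carleman theorem and on the injectivity of the X-ray transform, both of which are also used in~\cite{I:disk}.

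The use of long closed trajectories for theorem~\ref{thm:one} and of plane sections for the corollaries also comes from~\cite{I:disk}. Working with whole chords turns the limit of long trajectories into a single Riemann sum.

Section~\ref{sec:prel} fixes the notation and contains the proofs of theorem~\ref{thm:one} and corollary~\ref{cor:one}. Quasianalytic functions are treated in section~\ref{sec:tools}. Theorem~\ref{thm:open} and corollary~\ref{cor:open} are proved in section~\ref{sec:open}, independently of theorem~\ref{thm:one}.

\section{Preliminaries}
\label{sec:prel}

\subsection{Conventions}

As in~\cite[Section~2.1]{I:disk}, uniqueness is understood as the statement that vanishing data force the quantity sought to vanish. We also let broken rays reflect on $E$. This adds no information, since cutting a trajectory at its visits to $E$ splits it into broken rays without such reflections.

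\subsection{Chords and trajectories in the disk}

Identify $\R^2$ with $\C$. For a continuous $f:\bar D\to\R$, let
\[
Xf(\alpha,\theta)=\int_0^1 f\bigl(e^{i\theta}(1-t+te^{i\alpha})\bigr)\,\der t
\]
be the mean of $f$ over the chord from $e^{i\theta}$ to $e^{i(\theta+\alpha)}$. The function $Xf$ is continuous on $\R^2$ and $2\pi$-periodic in both variables, hence uniformly continuous.

For $0<\alpha<2\pi$ and $n\geq1$, the polygonal path with vertices
\[
e^{i\theta},\ e^{i(\theta+\alpha)},\ \dots,\ e^{i(\theta+n\alpha)}
\]
is a billiard trajectory, because consecutive chords are mirror images in the radius through their common vertex. Its distance from the origin is $\abs{\cos(\alpha/2)}$. All of its chords have the same length, so the mean of $f$ over it is
\begin{equation}
\label{eq:mean}
\frac1n\sum_{l=0}^{n-1}Xf(\alpha,\theta+l\alpha).
\end{equation}
It is a broken ray when $e^{i\theta}$ and $e^{i(\theta+n\alpha)}$ lie in $E$.

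We recall the injectivity of the X-ray transform, with its standard proof by Fourier slices (see~\cite{natterer}).

\begin{lemma}
\label{lma:xray}
If $f:\bar D\to\R$ is continuous and $Xf=0$, then $f=0$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to the plane. It then integrates to zero over every line. For any orthonormal pair $\omega,\omega^\perp$ and any $\sigma\in\R$,
\[
\int_{\R^2}e^{-i\sigma\omega\cdot x}f(x)\,\der x
=\int_\R e^{-i\sigma p}\int_\R f(p\omega+s\omega^\perp)\,\der s\,\der p=0.
\]
Thus the Fourier transform of $f$ is zero. Hence $f=0$ almost everywhere, and by continuity on all of $\bar D$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:one}}

\begin{proof}[Proof of theorem~\ref{thm:one}]
Take $E=\{1\}$ and suppose that $f$ integrates to zero over all broken rays. We must show that the continuous function $f^\circ(x)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}x)\,\der\theta$ vanishes.

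Fix $\alpha\in[0,2\pi]$. For each prime $n$ choose $\alpha_n=2\pi m_n/n$, with $m_n\in\{1,\dots,n-1\}$, so that $\alpha_n\to\alpha$. The trajectory that starts at $1$ and makes $n$ steps of angle $\alpha_n$ runs through all the $n$th roots of unity and ends at $1$. By~\eqref{eq:mean} and the uniform continuity of $Xf$,
\[
0=\frac1n\sum_{l=0}^{n-1}Xf\Bigl(\alpha_n,\frac{2\pi l}{n}\Bigr)
\longrightarrow\frac1{2\pi}\int_0^{2\pi}Xf(\alpha,\theta)\,\der\theta
\]
as $n\to\infty$. By Fubini's theorem the limit equals $Xf^\circ(\alpha,\varphi)$ for every $\varphi$. Lemma~\ref{lma:xray} gives $f^\circ=0$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:one}]
Let $P\subset\R^d$ be a two-dimensional subspace containing $E$. At each point of $P\cap\partial B^d$ the normal to the sphere lies in $P$. Broken rays of the disk $P\cap B^d$ are therefore broken rays of the ball, and theorem~\ref{thm:one} applies in this disk.
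\end{proof}

\section{Tools for open set tomography}
\label{sec:tools}

\subsection{Quasianalytic functions}

Write $\hat g(k)=\frac1{2\pi}\int_0^{2\pi}g(\theta)e^{-ik\theta}\,\der\theta$.

\begin{definition}
\label{def:qa}
A continuous $2\pi$-periodic function $g:\R\to\R$ is \emph{quasianalytic} if
\begin{equation}
\label{eq:qa}
\sum_{k\neq0}k^{2j}\abs{\hat g(k)}^2\leq M_jR^j,\qquad j=0,1,2,\dots,
\end{equation}
for some $R>0$ and some positive, increasing, logarithmically convex sequence $M$ with $\sum_j\sqrt{M_j/M_{j+1}}=\infty$.

A continuous function $f:\bar D\to\R$ is \emph{uniformly quasianalytic in the angular variable} if, for each $\rho\in(0,1]$, the functions $f_r(\theta)=f(re^{i\theta})$ with $\rho\leq r\leq1$ satisfy~\eqref{eq:qa} with a common choice of $M$ and $R$. The choice may depend on $\rho$. For a function on $\bar B^d$ this is required on every two-dimensional subspace.
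\end{definition}

This is~\cite[Definition~14]{I:disk} in complex notation. There the bound is imposed separately on the cosine coefficients $a_k$ and the sine coefficients $b_k$, and the left side of~\eqref{eq:qa} equals $\frac12\sum_{k\geq1}k^{2j}(a_k^2+b_k^2)$. We have made explicit that the uniformity includes the constant $R$. In~\cite{I:disk} this is implicit: it is used in lemma~15 of that paper, where the bound is passed through an integral over $r$.\footnote{That lemma would fail if $R$ could vary freely with $r$. Let $g(\theta)=\sum_{k\geq1}c_k\cos k\theta$ be a nonzero smooth function that vanishes near $0$. Rescale a fixed nonnegative smooth bump to a function $\chi_k(r)$ supported where $\frac1{k+1}<\arccos\frac1{2r}<\frac1k$, normalized so that $\chi_k(r)\cos k\theta$ has integral $1$ over the chord $\operatorname{Re}x=\frac12$. Each derivative of $\chi_k$ grows at most polynomially in $k$, so $\sum_kc_k\chi_k(r)\cos k\theta$ is smooth. It is a trigonometric polynomial on every circle, but its integral over that chord rotated by $\varphi$ is $g(\varphi)$.}

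The only fact we need about these functions is the Denjoy--Carleman theorem for periodic functions~\cite[Section~V.2]{katznelson}. In that reference the hypothesis is a bound on the $L^2$ norms of the derivatives $g^{(j)}$, $j\geq1$. By Parseval's identity, \eqref{eq:qa} is such a bound, with the sequence $(\sqrt{M_j})$.

\begin{theorem}[Denjoy--Carleman]
\label{thm:DC}
A quasianalytic function is smooth. If it vanishes to infinite order at one point, then it vanishes identically.
\end{theorem}

\subsection{Rotating a curve}

\begin{lemma}
\label{lma:rot}
Let $f$ be uniformly quasianalytic in the angular variable and let $\gamma:[0,1]\to\bar D\setminus\{0\}$ be continuous. Then $h(\theta)=\int_0^1f(e^{i\theta}\gamma(t))\,\der t$ is quasianalytic.
\end{lemma}

\begin{proof}
Take the $M$ and $R$ that belong to $\rho=\min\abs{\gamma}$. Each function $g_t(\theta)=f(e^{i\theta}\gamma(t))$ is a translate of $f_{\abs{\gamma(t)}}$, so it satisfies~\eqref{eq:qa}. Fubini's theorem and the Cauchy--Schwarz inequality give $\abs{\hat h(k)}^2\leq\int_0^1\abs{\hat g_t(k)}^2\,\der t$. Multiplying by $k^{2j}$ and summing over $k\neq0$ shows that $h$ satisfies~\eqref{eq:qa} too.
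\end{proof}

\section{Tomography from an open set}
\label{sec:open}

\begin{proof}[Proof of theorem~\ref{thm:open}]
After a rotation we may assume that $1\in E$. Fix $\alpha\in(0,2\pi)$ with $\alpha/\pi$ irrational, and write $F(\theta)=Xf(\alpha,\theta)$. The positive powers of $e^{i\alpha}$ are dense in $\partial D$, so $e^{in\alpha}\in E$ for some $n\geq1$. Let $\gamma$ be the trajectory with vertices $1,e^{i\alpha},\dots,e^{in\alpha}$, parametrized on $[0,1]$ with constant speed. It misses the origin because $\alpha\neq\pi$. By~\eqref{eq:mean} the mean of $f$ over the rotated trajectory $e^{i\theta}\gamma$ is
\[
h(\theta)=\frac1n\sum_{l=0}^{n-1}F(\theta+l\alpha).
\]

Since $E$ is open, $e^{i\theta}\gamma$ is a broken ray for all small $\theta$. Thus $h$ vanishes near $0$, and by lemma~\ref{lma:rot} and theorem~\ref{thm:DC} it vanishes identically. Consequently
\[
F(\theta+n\alpha)-F(\theta)=n\bigl(h(\theta+\alpha)-h(\theta)\bigr)=0
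\]
for all $\theta$. The continuous function $F$ has the incommensurable periods $2\pi$ and $n\alpha$, so it is constant. Then $F=h=0$.

We have shown that $Xf(\alpha,\cdot)=0$ for a dense set of $\alpha\in(0,2\pi)$. By continuity $Xf=0$, and lemma~\ref{lma:xray} gives $f=0$.
\end{proof}

The argument also works when $E$ is only a measurable set of positive length. View $E$ as a subset of $\R/2\pi\Z$. The translates $E-l\alpha$, $l\geq0$, have the same positive measure, so two of them overlap in positive measure. Hence $E\cap(E-n\alpha)$ is infinite for some $n\geq1$. The corresponding $h$ vanishes on this set, and by Rolle's theorem it vanishes to infinite order at any accumulation point of the set. So again $h=0$, and the rest of the proof is unchanged.

\begin{proof}[Proof of corollary~\ref{cor:open}]
Given $x\in\bar B^d$, choose a two-dimensional subspace $P$ containing $x$ and a point of $E$. The set $P\cap E$ is nonempty and open in the circle $P\cap\partial B^d$. As in the proof of corollary~\ref{cor:one}, broken rays of the disk $P\cap B^d$ are broken rays of the ball. Theorem~\ref{thm:open}, applied in this disk, gives $f(x)=0$.
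\end{proof}

\end{document}
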